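\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\n}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Refined Teichm\"uller spaces of arbitrary surfaces]
{Hilbert and Banach manifold structures on the refined Teichm\"uller
spaces of an arbitrary hyperbolic Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

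\begin{document}

\begin{abstract}
We consider the $p$-integrable Teichm\"uller space of a hyperbolic Riemann
surface, with no assumption on its topology or geometry. For $1\le p<\infty$
we show that it is a contractible complex Banach manifold, holomorphically
included in the usual Teichm\"uller space, and that its Bers image consists of
exactly the $p$-integrable points of the Bers image of the latter. For $0<p<1$
it coincides with the space for $p=1$.

We also show that the square integrable space is a Hilbert manifold if and only
if the lengths of the closed geodesics are bounded away from zero. Finally, by
weighting the thin part, we obtain a refined Teichm\"uller space which is a
separable Hilbert manifold for every surface, and which equals the square
integrable space whenever that space is a Hilbert manifold.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give complex structures to the refined Teichm\"uller spaces of
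an arbitrary hyperbolic Riemann surface $X$, and we decide for which $X$ the
Weil-Petersson Teichm\"uller space is a Hilbert manifold. The spaces in question
are the subsets $T^p(X)$ of the Teichm\"uller space $T(X)$ whose points have a
Beltrami differential in $L^p$ of the hyperbolic area of $X$; the Weil-Petersson
case is $p=2$. Our approach is to compare the Beltrami differential, the
Schwarzian derivative and the barycentric extension by pointwise inequalities on
the disc. The inequalities are conformally natural and hold at the level of
$L^1$, so they pass to every quotient surface and every exponent. We begin with
the background.

For the disc, $T^2$ was studied by Cui \cite{Cui} and by Takhtajan and Teo
\cite{TT}, and $T^p$ for $p\ge2$ by Guo \cite{Guo}. Radnell, Schippers and
Staubach \cite{RSS1} defined a refined Teichm\"uller space for bordered surfaces
of genus $g$ with $n$ boundary curves, $2g-2+n>0$. They proved that it is a
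Hilbert manifold whose inclusion in $T(X)$ is holomorphic. They later identified
it with $T^2(X)$ and showed that it is modelled on square integrable harmonic
Beltrami differentials \cite{RSS2,RSS3}; the survey \cite{SS} compares the
various constructions of the complex structure.

The most general results known to us are the following. A surface satisfies
\emph{Lehner's condition} if the lengths of its closed geodesics have a positive
lower bound. Under this condition, and for $p\ge2$, Yanagishita \cite{Ya} made
$T^p(X)$ a complex Banach manifold, and Matsuzaki \cite{Mat} showed that its
translates correspond to affine slices of the Bers embedding. For the disc, Wei
and Matsuzaki \cite{WM} constructed the complex structure for all $p\ge1$ (see
also \cite{MW}), and Alberge and Brakalova \cite{AB} considered $0<p\le1$. The
$p$-integrability of the barycentric extension was proved for $p\ge2$ in
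\cite{Cui,Tang,Ya}; we know of no proof for the range $1\le p<2$, even on the
disc. Lehner's condition originates in the theory of automorphic forms, where it
characterizes the groups whose integrable forms are bounded \cite{NS}.

We remove both Lehner's condition and the restriction on $p$. For every $X$ and
$1\le p<\infty$, we show that a point of $T(X)$ lies in $T^p(X)$ if and only if
its Schwarzian derivative is $p$-integrable, and if and only if its barycentric
Beltrami differential is $p$-integrable. The space $T^p(X)$ is a contractible
complex Banach manifold, holomorphically included in $T(X)$
(Theorem \ref{th:manifold}). Its translates are the affine slices of the Bers
embedding (Theorem \ref{th:base}). The remaining exponents give nothing new,
since $T^p(X)=T^1(X)$ for $0<p<1$ (Theorem \ref{th:small}).

One would like the Hilbert manifold theorem of \cite{RSS1} to hold for every
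surface. For $T^2(X)$ this is false: we prove that Lehner's condition is
necessary as well as sufficient (Theorem \ref{th:sharp}). When it fails, $T^2(X)$
is not separable, and every complex structure on it for which the Teichm\"uller
projection and the inclusion are holomorphic has a copy of $\ell^\infty$ in a
tangent space. The theorem does hold for every surface once the area is
multiplied by a weight $\omega$ which counts short loops. The resulting space
$T^2_\omega(X)$ is always a contractible, separable complex Hilbert manifold,
holomorphically included in $T(X)$ (Theorem \ref{th:hilbert}). It equals $T^2(X)$
exactly when Lehner's condition holds, and in particular it equals the space of
\cite{RSS1} for the surfaces considered there. The weight is analogous to
McMullen's modification of the Weil-Petersson metric near short geodesics
\cite{McM}.

The paper is organized as follows. Section \ref{se:spaces} defines the spaces and
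collects the facts that we quote. Section \ref{se:estimates} contains the main
work, which is three pointwise estimates. In Section \ref{se:banach} we deduce
the Banach manifold structure, and in Section \ref{se:hilbert} we prove the
results on Hilbert manifolds.

\section{Refined Teichm\"uller spaces and function spaces}\label{se:spaces}

In Section \ref{se:teich} we recall the Bers embedding and the barycentric
extension. In Section \ref{se:function} we define the refined spaces and prove
some elementary facts about the norms involved.

\subsection{The Bers embedding and the barycentric extension}\label{se:teich}

Let $\D$ be the unit disc, $\D^*$ its exterior in the Riemann sphere, and
$z^*=1/\bar z$. We write $d$ for the hyperbolic distance of curvature $-1$,
$B(z,r)$ for hyperbolic discs, $dA$ for Euclidean area and
$dm=4(1-|z|^2)^{-2}dA$ for hyperbolic area. Throughout, $X=\D/\Gamma$, where
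$\Gamma$ is an arbitrary torsion-free Fuchsian group. Functions on $X$ are
identified with $\Gamma$-invariant functions on $\D$. A constant $C$ is absolute,
and a constant $C(k)$ depends only on $k<1$, unless otherwise indicated.

Let $M$ be the open unit ball of $L^\infty(\D)$, and $M(X)$ the set of $\mu\in M$
which are invariant under $\Gamma$ as Beltrami differentials. For $\mu\in M$, let
$f^\mu$ be the quasiconformal self-map of $\D$ with dilatation $\mu$ fixing
$1,i,-1$. Let $f_\mu$ be the quasiconformal map of the sphere with dilatation
$\mu$ on $\D$ and $0$ on $\D^*$, such that $f_\mu(z)=z+O(1/z)$ at $\infty$. Let
$\Phi(\mu)$ be the Schwarzian derivative of $f_\mu|_{\D^*}$. For a holomorphic
quadratic differential $\varphi$ on $\D^*$ put
\[
 \n{\varphi}(z)=(|z^*|^2-1)^2|\varphi(z^*)|,\qquad z\in\D .
\]
This is $(1-|z|^2)^2$ times the modulus of a holomorphic function on $\D$, and
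$\n\varphi(0)=\lim_{\zeta\to\infty}|\zeta^4\varphi(\zeta)|$. Let $A^\infty(X)$ be
the Banach space of $\Gamma$-invariant $\varphi$ with
$\|\varphi\|_\infty=\sup\n\varphi<\infty$.

We use the following standard facts \cite{Lehto,Nag,AIM}. We have
$\Phi(\mu)=\Phi(\nu)$ if and only if $f^\mu=f^\nu$ on $S^1$. The map
$\Phi:M(X)\to A^\infty(X)$ is holomorphic and open. Its image is the Bers model
of Teichm\"uller space, and \emph{we identify $T(X)$ with this open set}, so that
$\Phi$ is the Teichm\"uller projection. If $\|\mu_n\|_\infty\le k<1$ and
$\mu_n\to\mu$ almost everywhere, then $f_{\mu_n}\to f_\mu$ uniformly on the
sphere.

The barycentric extension of a homeomorphism $h$ of $S^1$ is the map $\ex(h)$
taking $z\in\D$ to the unique $w\in\D$ such that
\begin{equation}\label{eq:bary}
 \int_{S^1}\frac{h(\zeta)-w}{1-\bar w h(\zeta)}\,
 \frac{1-|z|^2}{|\zeta-z|^2}\,|d\zeta|=0 .
\end{equation}
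For $h=f^\mu|_{S^1}$, let $\sigma(\mu)$ be the dilatation of $\ex(h)$. Douady and
Earle \cite{DE} proved the following.
\begin{enumerate}
\item $\ex(A\circ h\circ A')=A\circ\ex(h)\circ A'$ for $A,A'\in\Aut(\D)$. Hence
$\sigma$ preserves $M(X)$. Also $\Phi\circ\sigma=\Phi$, and $\sigma(\mu)$ depends
only on $\Phi(\mu)$.
\item If $\|\mu\|_\infty\le k$, then $\ex(h)$ is a diffeomorphism of $\D$ which
is $C(k)$-bi-Lipschitz for $d$. In particular $\|\sigma(\mu)\|_\infty\le k'<1$,
with $k'$ depending only on $k$.
\item The map $h\mapsto\ex(h)$ is continuous from the uniform topology to
$C^\infty(\D)$, and $\sigma:M\to M$ is continuous.
\end{enumerate}

Let $\F_k=\{f_{\sigma(\mu)}:\mu\in M,\ \|\mu\|_\infty\le k\}$. No group is
involved here. Each member of $\F_k$ restricts to a diffeomorphism on $\D$, and
is determined by its Schwarzian derivative on $\D^*$. If $f\in\F_k$ and
$A\in\Aut(\D)$, then $f\circ A$ followed by a suitable M\"obius transformation is
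in $\F_k$.

\begin{lemma}\label{le:compact}
Every sequence in $\F_k$ has a subsequence which converges to a member of $\F_k$,
uniformly on the sphere and in $C^\infty(\D)$.
\end{lemma}
\begin{proof}
Let $\|\mu_n\|_\infty\le k$. Along a subsequence $f^{\mu_n}\to f^\mu$ uniformly
on $\overline\D$, for some $\mu$ with $\|\mu\|_\infty\le k$. By (3),
$f^{\sigma(\mu_n)}\to f^{\sigma(\mu)}$ in $C^\infty(\D)$. So
$\sigma(\mu_n)\to\sigma(\mu)$ pointwise, and
$f_{\sigma(\mu_n)}\to f_{\sigma(\mu)}$ uniformly. The conformal maps
$f_{\sigma(\mu_n)}\circ(f^{\sigma(\mu_n)})^{-1}$ then converge locally uniformly
on $\D$, hence with all derivatives.
\end{proof}

\subsection{The refined spaces and the Berezin transform}\label{se:function}

Define a weight on $X$ by
\[
 \omega(z)=\#\{\gamma\in\Gamma: d(z,\gamma z)\le1\}\ \ge 1 .
\]
Write $L^p(X)=L^p(X,dm)$ and $L^2_\omega(X)=L^2(X,\omega\,dm)$. From now on,
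\emph{$E$ denotes either $L^2_\omega(X)$ or one of the spaces $L^p(X)$,
$1\le p<\infty$.}

\begin{definition}
Let $\mathcal L_E$ be the Banach space of bounded Beltrami differentials $\mu$ on
$X$ with $|\mu|\in E$, normed by $\|\mu\|_\infty+\|\,|\mu|\,\|_E$. Let $A_E$ be
the Banach space of $\varphi\in A^\infty(X)$ with $\n\varphi\in E$, normed by
$\|\varphi\|_\infty+\|\n\varphi\|_E$. Put $M_E=M(X)\cap\mathcal L_E$. The
\emph{refined Teichm\"uller space} associated with $E$ is
\[
 T_E(X)=\Phi(M_E)\subset T(X).
\]
We denote it by $T^p(X)$ if $E=L^p(X)$ and by $T^2_\omega(X)$ if
$E=L^2_\omega(X)$. The set $T^p(X)$ is defined in the same way for $0<p<1$.
\end{definition}

\begin{lemma}\label{le:weight}
For $z,w\in\D$ we have $\omega(z)\le Ce^{d(z,w)}\omega(w)$. If $g$ is an
$L$-bi-Lipschitz self-map of $(\D,d)$ conjugating $\Gamma$ to a Fuchsian group
$\Gamma'$ with weight $\omega'$, then $\omega'\circ g$ is comparable to $\omega$,
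with constants depending only on $L$.
\end{lemma}
\begin{proof}
A closed disc of radius $r$ is covered by $Ce^r$ discs of radius $1/2$. If
$\gamma_0w$ and $\gamma w$ lie in the same one, then
$d(w,\gamma_0^{-1}\gamma w)\le1$. Therefore
\[
 \#\{\gamma:d(z,\gamma w)\le r\}\le Ce^r\omega(w).
\]
Since $d(z,\gamma w)\le d(z,\gamma z)+d(z,w)$, the choice $r=1+d(z,w)$ gives the
first claim. The choice $w=z$, $r=L$ gives $\omega'(g(z))\le Ce^L\omega(z)$, and
the reverse inequality follows by symmetry.
\end{proof}

The Berezin transform of a function $u$ on $\D$ is
\[
 \B u(z)=\frac1{4\pi}\int_\D\frac{u(w)\,dm(w)}{\cosh^4(d(z,w)/2)} .
\]
It commutes with $\Aut(\D)$, and $\B u(0)=\frac1\pi\int_\D u\,dA$. The sub-mean
value inequality at $z=0$, together with this invariance, gives
\begin{equation}\label{eq:submean}
 \sup_{B(z,3)}\n\varphi\le C\,\B\n\varphi(z).
\end{equation}

\begin{lemma}\label{le:schur}
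Let $K\ge0$ be measurable on $\D\times\D$, with $K(\gamma z,\gamma w)=K(z,w)$ for
$\gamma\in\Gamma$. Suppose that the integrals of $K$ with respect to $dm$ in each
variable separately are at most $C_0$. Then $u\mapsto\int_\D K(\cdot,w)u(w)\,dm(w)$
has norm at most $C_0$ on $L^p(X)$, $1\le p<\infty$. Furthermore, $\B$ is bounded
on $E$.
\end{lemma}
\begin{proof}
Let $P$ be a fundamental domain. By H\"older's inequality, the $p$th power of the
norm of the image of $u$ is at most $C_0^{p-1}$ times
\[
 \sum_{\gamma}\iint_{P\times\gamma P}K(z,w)|u(w)|^p\,dm\,dm
 =\sum_\gamma\iint_{\gamma^{-1}P\times P}K(z,w)|u(w)|^p\,dm\,dm
 \le C_0\int_X|u|^p\,dm .
\]
This proves the first claim, which applies to $\B$. For $L^2_\omega(X)$, Lemma
\ref{le:weight} shows that the kernel of $\omega^{1/2}\B\omega^{-1/2}$ is at most
$Ce^{d/2}\cosh^{-4}(d/2)\le Ce^{-3d/2}$. This is integrable in each variable, so
the first claim applies again.
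\end{proof}

Finally, we need a criterion for holomorphicity. A locally bounded map into a
Banach space is holomorphic if its compositions with a separating family of
continuous linear functionals are holomorphic; see \cite{GE}, and restrict to
complex lines. Using point evaluations, we obtain the following.

\begin{lemma}\label{le:holo}
A map from an open subset of a complex Banach space into $A_E$ is holomorphic if
it is locally bounded in $A_E$ and holomorphic as a map into $A^\infty(X)$.
\end{lemma}

\section{Pointwise estimates}\label{se:estimates}

In Sections \ref{se:schwarzian} and \ref{se:barycentric} we bound the Schwarzian
derivative and the barycentric dilatation by $\B|\mu|$. In Section
\ref{se:extension} we go the other way, and construct a Beltrami differential
controlled by a given Schwarzian derivative. Each inequality is natural with
respect to $\Aut(\D)$, so that it may be checked at the origin. In this section
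$|u|_q$ denotes the $L^q$ norm with respect to \emph{Euclidean} area.

\subsection{The Schwarzian derivative}\label{se:schwarzian}

Estimates of the following kind with an $L^2$ average on the right are due to
Astala and Zinsmeister \cite{AZ} and Yanagishita \cite{Ya}. We start from the
same integral formula, but we need an $L^1$ average.

\begin{lemma}\label{le:principal}
Let $g(z)=z+b_1/z+\cdots$ be a quasiconformal map of $\C$ whose dilatation
$\kappa$ has compact support and satisfies $\|\kappa\|_\infty\le k$. Then its
Schwarzian derivative $S_g$ satisfies
\[
 \lim_{\zeta\to\infty}|\zeta^4S_g(\zeta)|=6|b_1|\le\frac{6}{\pi(1-k)}\,|\kappa|_1 .
\]
\end{lemma}
\begin{proof}
The equality follows from the Laurent expansion. Let $v=\dbar g$. Then
$b_1=\frac1\pi\int v\,dA$ and $v=\kappa(1+\mathcal Sv)$, where the Beurling
transform $\mathcal S$ is an isometry of $L^2(\C)$ \cite{AIM}. Thus
$|v|_2\le|\kappa|_2/(1-k)$. Since $|\kappa|_2^2\le k|\kappa|_1$,
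\[
 |v|_1\le|\kappa|_1+|\kappa|_2|v|_2\le\frac{|\kappa|_1}{1-k}. \qedhere
\]
\end{proof}

For $f\in\F_k$, with Jacobian $J_f$, define
\[
 K_f(z,w)=\frac{(|z^*|^2-1)^2|f'(z^*)|^2\,(1-|w|^2)^2J_f(w)}{|f(z^*)-f(w)|^4},
 \qquad z,w\in\D .
\]
This expression does not change when $f$ is followed by a M\"obius
transformation, and $K_{f\circ A}(z,w)=K_f(Az,Aw)$ for $A\in\Aut(\D)$. Also
$K_f(0,w)=(1-|w|^2)^2J_f(w)$. By Lemma \ref{le:compact}, $J_f(0)$ and the
Euclidean distance $\delta_f$ from $f(0)$ to $f(\D^*)$ are bounded above and away
from zero on $\F_k$. By the area theorem and a change of variables,
\begin{gather*}
 \int_\D K_f(0,w)\,dm(w)=4\operatorname{Area}f(\D)\le4\pi,\\
 \int_\D K_f(z,0)\,dm(z)=4J_f(0)\int_{f(\D^*)}\frac{dA(\zeta)}{|\zeta-f(0)|^4}
 \le\frac{4\pi J_f(0)}{\delta_f^2}.
\end{gather*}
Hence, by naturality, at all points we have
\begin{equation}\label{eq:kernel}
 \int_\D K_f(z,\cdot)\,dm\le4\pi,\qquad \int_\D K_f(\cdot,w)\,dm\le C(k),
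 \qquad K_f(z,z)\ge1/C(k).
\end{equation}

\begin{proposition}\label{pr:schwarzian}
Let $\mu\in M$ and $\|\mu\|_\infty\le k$. Then
\begin{equation}\label{eq:schwarzian}
 \n{\Phi(\mu)}\le\frac6{1-k}\,\B|\mu| .
\end{equation}
If $f\in\F_k$ has dilatation $\nu_0$ on $\D$, then
\begin{equation}\label{eq:relative}
 \n{\Phi(\mu)-\Phi(\nu_0)}(z)\le C(k)\int_\D K_f(z,w)\,|\mu(w)-\nu_0(w)|\,dm(w).
\end{equation}
\end{proposition}
\begin{proof}
We may take $z=0$. Then \eqref{eq:schwarzian} is Lemma \ref{le:principal} for
$g=f_\mu$. For \eqref{eq:relative} take $g=f_\mu\circ f^{-1}$. We have
$\Phi(\mu)-\Phi(\nu_0)=(S_g\circ f)(f')^2$. The dilatation $\kappa$ of $g$
vanishes on $f(\D^*)$, is bounded away from $1$ in terms of $k$, and satisfies
$|\kappa|\circ f\le C(k)|\mu-\nu_0|$ on $\D$. Thus
$|\kappa|_1\le C(k)\int_\D|\mu-\nu_0|J_f\,dA$, and the lemma gives the claim.
\end{proof}

\subsection{The barycentric extension}\label{se:barycentric}

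Cui \cite{Cui} bounded the barycentric dilatation in terms of an $L^2$ average,
by passing to inverse maps. We also use the inverse map, but only to control an
error term which is quadratic in $\mu$.

\begin{lemma}\label{le:fourier}
Let $f$ be a quasiconformal self-map of $\D$ with dilatation $\mu$,
$\|\mu\|_\infty\le k$. Suppose that its boundary values $h\sim\sum c_n\zeta^n$
satisfy $c_0=0$. Then
\[
 |c_{-1}|+(1-|c_1|^2)\le C(k)\,|\mu|_1 .
\]
\end{lemma}
\begin{proof}
Stokes' theorem gives
\[
 c_1=\frac1\pi\int_\D\partial f\,dA,\qquad
 c_{-n}=\frac1\pi\int_\D z^{n-1}\dbar f\,dA\quad(n\ge1).
\]
By Bessel's inequality, $\pi\sum_{n\ge1}n|c_{-n}|^2\le|\dbar f|_2^2$. Since
$|h|=1$, we have $\sum|c_n|^2=1$. The integral of the Jacobian depends only on
the boundary values, so $\pi\sum n|c_n|^2=\int_\D J_f\,dA=\pi$. Subtracting these
two identities,
\[
 \sum_{n\ge2}(n-1)|c_n|^2=\sum_{n\ge1}(n+1)|c_{-n}|^2 .
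\]
It follows that $1-|c_1|^2\le\sum_{n\ge1}(n+2)|c_{-n}|^2$. Using also
$|\partial f|_2^2=\pi+|\dbar f|_2^2$, we obtain
\begin{equation}\label{eq:c1}
 \pi(1-|c_1|^2)\le3|\dbar f|_2^2,\qquad
 |\partial f-c_1|_2^2=|\partial f|_2^2-\pi|c_1|^2\le4|\dbar f|_2^2 .
\end{equation}
From $c_1\mu=\dbar f-\mu(\partial f-c_1)$ we get $|c_1|\,|\mu|_2\le3|\dbar f|_2$.
Moreover $(1-|c_1|)|\mu|_2\le\sqrt{\pi(1-|c_1|^2)}\le\sqrt3\,|\dbar f|_2$. Adding,
\begin{equation}\label{eq:reverse}
 |\mu|_2\le5\,|\dbar f|_2 .
\end{equation}

We now apply \eqref{eq:reverse} to the inverse map. Let $\tilde\mu$ be the
dilatation of $f^{-1}$. Choose $A\in\Aut(\D)$ so that the boundary values of
$g=A\circ f^{-1}$ have mean zero. The barycentric extensions of the boundary
values of $f$ and $g$ fix $0$. By the compactness of normalized quasiconformal
maps, $f(0)$ and $g(0)$ are therefore within hyperbolic distance $C(k)$ of $0$,
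and so is $A(0)=g(f(0))$. Thus $|A'|\le C(k)$ on $\D$, and \eqref{eq:reverse} for
$g$ gives $|\tilde\mu|_2\le C(k)|\dbar(f^{-1})|_2$. Changing variables,
\[
 |\dbar f|_2^2=\int_\D\frac{|\tilde\mu|^2}{1-|\tilde\mu|^2}\,dA,\qquad
 |\dbar(f^{-1})|_2^2=\int_\D\frac{|\mu|^2}{1-|\mu|^2}\,dA .
\]
Hence $|\dbar f|_2^2\le C(k)|\mu|_2^2\le C(k)|\mu|_1$. By \eqref{eq:c1}, this
bounds $1-|c_1|^2$. It also gives
\[
 \pi|c_{-1}|\le|\dbar f|_1\le|\mu|_1+|\mu|_2\,|\partial f-c_1|_2\le C(k)|\mu|_1 .
 \qedhere
\]
\end{proof}

\begin{theorem}\label{th:bary}
If $\mu\in M$ and $\|\mu\|_\infty\le k$, then $|\sigma(\mu)|\le C(k)\,\B|\mu|$ on
$\D$.
\end{theorem}
\begin{proof}
It is enough to prove this at $0$. Follow $f^\mu$ by an automorphism of $\D$ so
that its boundary values $h$ have $c_0=0$. Then $w=\ex(h)$ fixes $0$ and has
dilatation $\sigma(\mu)$. Expanding \eqref{eq:bary} to first order gives
\[
 w(z)=c_1z+c_{-1}\bar z+b\,\overline{w(z)}+O(|z|^2),\qquad
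 b=\frac1{2\pi}\int_{S^1}h^2|d\zeta|=2\sum_{n\ge1}c_nc_{-n}.
\]
Thus $\dbar w(0)=c_{-1}+b\,\overline{\partial w(0)}$. We have
$|b|\le2|c_{-1}|+1-|c_1|^2$, and $|\partial w(0)|\ge1/C(k)$ because $w$ is
bi-Lipschitz. By Lemma \ref{le:fourier},
\[
 |\sigma(\mu)(0)|\le C(k)|c_{-1}|+|b|\le C(k)|\mu|_1 .
\]
Since $|\mu|_1=\pi\B|\mu|(0)$, the proof is complete.
\end{proof}

\subsection{An Ahlfors-Weill extension for large Schwarzian derivatives}
\label{se:extension}

For $f\in\F_k$ and a holomorphic quadratic differential $\psi$ on $\D^*$, set
\[
 \Lambda_f\psi(z)=-\frac{(f(z)-f(z^*))^2}{2\bar z^2f'(z^*)\,\partial f(z)}\,\psi(z^*),
 \qquad z\in\D .
\]
Since $J_f\le|\partial f|^2$, the definition of $K_f$ and \eqref{eq:kernel} give
\begin{equation}\label{eq:Lambda}
 |\Lambda_f\psi(z)|\le\frac{\n\psi(z)}{2K_f(z,z)^{1/2}}\le C(k)\n\psi(z).
\end{equation}
When $f$ is the identity, $\Lambda_f\psi$ is the Beltrami differential of Ahlfors
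and Weill \cite{AW}. The last assertion of the next theorem is the local section
of Ahlfors \cite{Ah}, in the conformally natural form of Earle and Nag \cite{EN}.
The new point is that no smallness is assumed in the first assertion. We use the
classical extension where $\psi$ is small, use the barycentric extension
elsewhere, and join the two along geodesics.

\begin{theorem}\label{th:extension}
Let $\mu_0,\mu_1\in M(X)$ have norm at most $k$. Put $\nu_0=\sigma(\mu_0)$,
$f_0=f_{\nu_0}$ and $\psi=\Phi(\mu_1)-\Phi(\mu_0)$. There is a $\nu\in M(X)$ with
$\Phi(\nu)=\Phi(\mu_1)$, whose norm is bounded away from $1$ in terms of $k$, such
that
\begin{equation}\label{eq:extension}
 |\nu(z)-\nu_0(z)|\le C(k)\sup_{B(z,3)}\n\psi,\qquad z\in\D .
\end{equation}
There is an $\epsilon>0$ depending only on $k$ such that if
$\|\psi\|_\infty\le\epsilon$, one can take $\nu=\nu_0+\Lambda_{f_0}\psi$.
\end{theorem}
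\begin{proof}
Let $f_1=f_{\sigma(\mu_1)}$, so that $f_0,f_1\in\F_k$.

\emph{Step 1: the classical extension.} Let $g=f_1\circ f_0^{-1}$ on $f_0(\D^*)$,
and let $m_a$ be the M\"obius transformation which agrees with $g$ to second
order at $a$. It depends holomorphically on $a$. Where $a$ and $g(a)$ are finite,
\[
 m_a(x)=g(a)+\frac{g'(a)(x-a)}{1-\frac{g''(a)}{2g'(a)}(x-a)},\qquad
 \frac{\partial}{\partial a}m_a(x)=\frac12S_g(a)(x-a)^2m_a'(x).
\]
Define a smooth map of $\D$ into the sphere by $F(z)=m_{f_0(z^*)}(f_0(z))$. The
function $a=f_0(z^*)$ is antiholomorphic in $z$, with
$\dbar a=-f_0'(z^*)/\bar z^2$, and $S_g(a)f_0'(z^*)^2=\psi(z^*)$. The chain rule
therefore gives
\begin{equation}\label{eq:dilF}
 \dbar F/\partial F=\nu_0+\Lambda_{f_0}\psi .
\end{equation}
Put $H=f_1^{-1}\circ F$. This map does not change if $f_0$ and $f_1$ are followed
by arbitrary M\"obius transformations. If both are preceded by $A\in\Aut(\D)$,
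then $H$ is replaced by $A^{-1}\circ H\circ A$. In particular $H$ commutes with
$\Gamma$. On the open set $H^{-1}(\D)$ define the smooth vector field
$V(z)=\exp_z^{-1}H(z)$. Here and below, the exponential map, norms and covariant
derivatives are those of the hyperbolic metric.

\emph{Step 2: $H$ is close to the identity where $\psi$ is small.} We claim that
for each $\delta>0$ there is an $\epsilon=\epsilon(k,\delta)>0$ such that
\begin{equation}\label{eq:close}
 \sup_{B(z,1)}\n\psi\le\epsilon\quad\Longrightarrow\quad
 H(z)\in\D\ \text{ and }\ |V(z)|+|\nabla V(z)|\le\delta .
\end{equation}
We prove this for all pairs in $\F_k$, so we may take $z=0$. If the claim fails,
there are pairs $f_{0,n},f_{1,n}\in\F_k$ which violate the conclusion, with
$\sup_{B(0,1)}\n{\psi_n}\to0$. By Lemma \ref{le:compact} we may assume that both
sequences converge. The Schwarzian derivatives of the two limits agree on an open
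set, hence on $\D^*$. So the limits are the same map $f\in\F_k$. The
transformations $m_{f_{0,n}(z^*)}$ then tend to the identity, locally uniformly in
$z\in\D$. As they are antiholomorphic in $z$, the convergence holds with all
derivatives. Thus $F_n\to f$ in $C^1$ near $0$. Also $f_{1,n}^{-1}\to f^{-1}$ in
$C^1$ near $f(0)$. Hence $H_n$ tends to the identity in $C^1$ near $0$, a
contradiction.

\emph{Step 3: interpolation.} Let $Z=\{\n\psi>\epsilon\}$, with $\epsilon$ to be
chosen, and with $d(z,Z)=\infty$ if $Z$ is empty. Average the indicator function
of $\{d(\cdot,Z)\ge2\}$ against a fixed smooth radial probability kernel
supported in a hyperbolic disc of radius $1/2$. This gives a smooth
$\Gamma$-invariant function $0\le\chi\le1$ such that
\[
 \chi=0\ \text{ if }d(z,Z)<3/2,\qquad \chi=1\ \text{ if }d(z,Z)>5/2,
 \qquad|\nabla\chi|\le C .
\]
By \eqref{eq:close}, $V$ is defined on $\{d(\cdot,Z)>1\}$. So $W=\chi V$,
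extended by zero, is a smooth $\Gamma$-invariant vector field on $\D$ with
$|W|+|\nabla W|\le C\delta$. Let
\[
 G(z)=\exp_zW(z).
\]
By homogeneity of the hyperbolic plane we can fix an absolute $\delta$ so small
that the differential of $G$ preserves orientation and has singular values in
$[1/2,2]$ everywhere. This fixes $\epsilon=\epsilon(k)$. By completeness $G$ is a
covering map, hence a bi-Lipschitz diffeomorphism of $\D$. It commutes with
$\Gamma$ and moves points a bounded distance. It therefore extends by the
identity to a quasiconformal map of the sphere.

Let $\nu$ be the dilatation of $f_1\circ G$. Then $\nu\in M(X)$, its norm is
bounded away from $1$ in terms of $k$, and $\Phi(\nu)=\Phi(\mu_1)$. On the open
set $\{d(\cdot,Z)>5/2\}$ we have $f_1\circ G=F$, so \eqref{eq:extension} follows
there from \eqref{eq:dilF} and \eqref{eq:Lambda}. At any other point $B(z,3)$
meets $Z$, so
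\[
 |\nu(z)-\nu_0(z)|\le2\le\frac2\epsilon\sup_{B(z,3)}\n\psi .
\]
Finally, if $\|\psi\|_\infty\le\epsilon$, then $Z$ is empty and
$f_1\circ G=F$ on all of $\D$.
\end{proof}

\section{The refined Teichm\"uller spaces are Banach manifolds}\label{se:banach}

We now deduce the complex structure, and then examine its behaviour under a
change of base point. The exponents $p<1$ are treated in Section \ref{se:small}.

\subsection{The complex structure}

\begin{theorem}\label{th:manifold}
Let $X$ be any hyperbolic Riemann surface, and let $E$ be $L^2_\omega(X)$ or
$L^p(X)$, $1\le p<\infty$.
\begin{enumerate}
\item For $\mu\in M(X)$,
\[
 \Phi(\mu)\in T_E(X)\iff\Phi(\mu)\in A_E\iff\sigma(\mu)\in M_E .
\]
Thus $T_E(X)=T(X)\cap A_E$ is open in $A_E$, and is a complex Banach manifold.
\item The inclusion $T_E(X)\to T(X)$ is holomorphic. The projection
$\Phi:M_E\to T_E(X)$ is holomorphic, and has a holomorphic right inverse near
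every point of $T_E(X)$.
\item The barycentric section $\Phi(\mu)\mapsto\sigma(\mu)$ is a continuous map
from $T_E(X)$ to $M_E$, and $T_E(X)$ is contractible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Recall that $\B$ is bounded on $E$. A point of $T_E(X)$ has a representative
in $M_E$. So it lies in $A_E$ by \eqref{eq:schwarzian}, and its barycentric
representative lies in $M_E$ by Theorem \ref{th:bary}. If $\sigma(\mu)\in M_E$,
then $\Phi(\mu)=\Phi(\sigma(\mu))\in T_E(X)$. If $\Phi(\mu)\in A_E$, apply Theorem
\ref{th:extension} with $\mu_0=0$ and $\mu_1=\mu$. By \eqref{eq:submean} we obtain
a representative $\nu$ with $|\nu|\le C(k)\B\n{\Phi(\mu)}$, so $\nu\in M_E$. The
set $T(X)\cap A_E$ is open because $A_E\to A^\infty(X)$ is bounded.

(2) The inclusion is the restriction of a bounded linear map. By
\eqref{eq:schwarzian}, $\Phi:M_E\to A_E$ is locally bounded, so it is holomorphic
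by Lemma \ref{le:holo}. Let $\mu_0\in M_E$, $\nu_0=\sigma(\mu_0)$ and
$\|\mu_0\|_\infty<k<1$. Since $\Phi$ is open on $M(X)$, every point of
$A^\infty(X)$ close to $\Phi(\mu_0)$ has a representative of norm less than $k$.
By Theorem \ref{th:extension}, for all small $\psi\in A^\infty(X)$,
\[
 \nu_0+\Lambda_{f_{\nu_0}}\psi\in M(X),\qquad
 \Phi(\nu_0+\Lambda_{f_{\nu_0}}\psi)=\Phi(\mu_0)+\psi .
\]
Now $\nu_0\in M_E$ by (1), and $\Lambda_{f_{\nu_0}}:A_E\to\mathcal L_E$ is bounded
and complex linear by \eqref{eq:Lambda}. This gives the required right inverse.

(3) We first show that $\sigma:M_E\to M_E$ is continuous. Let $\mu_n\to\mu$ in
$M_E$, with all norms $\|\mu_n\|_\infty\le k<1$. Then
$\epsilon_n=\|\sigma(\mu_n)-\sigma(\mu)\|_\infty\to0$, and Theorem \ref{th:bary}
gives
\[
 |\sigma(\mu_n)-\sigma(\mu)|\le\min\bigl(\epsilon_n,\,2C(k)\B|\mu|\bigr)
 +C(k)\B|\mu_n-\mu| .
\]
The first term tends to zero in $E$ by dominated convergence, and the second by
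Lemma \ref{le:schur}. The barycentric section $s$ is locally the composition of
$\sigma$ with a right inverse from (2), so it is continuous. The map
$(t,\varphi)\mapsto\Phi(t\,s(\varphi))$, $0\le t\le1$, contracts $T_E(X)$.
\end{proof}

\begin{remark}
By part (2), the topology of $T_E(X)$ is the quotient topology from $M_E$. The
complex structure is the only one for which the projection is holomorphic with
local holomorphic right inverses.
\end{remark}

\subsection{Change of base point}

Fix $\mu_0\in M(X)$, and put $\varphi_0=\Phi(\mu_0)$, $\nu_0=\sigma(\mu_0)$ and
$g=f^{\nu_0}$. Let $X'=\D/g\Gamma g^{-1}$, and let $E'$ be the space on $X'$ of the
same kind as $E$. For $\mu'\in M(X')$ let $r(\mu')$ be the dilatation of
$f^{\mu'}\circ g$. The bijection $r:M(X')\to M(X)$ induces the usual change of
base point biholomorphism $R:T(X')\to T(X)$ \cite{Nag}.

\begin{theorem}\label{th:base}
If $\varphi_0\in T_E(X)$, then $R$ restricts to a biholomorphism from $T_{E'}(X')$
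onto $T_E(X)$. If $E=L^p(X)$, $1\le p<\infty$, then for every $\varphi_0\in T(X)$
the map $R$ restricts to a biholomorphism from $T^p(X')$ onto the affine slice
$T(X)\cap(\varphi_0+A_E)$. In particular all of these slices are contractible.
\end{theorem}
\begin{proof}
In both cases the target is $Y=T(X)\cap(\varphi_0+A_E)$, an open subset of an
affine Banach space. The composition formula for dilatations gives
\[
 (1-\|\nu_0\|_\infty)\,|\mu'|\circ g\le|r(\mu')-\nu_0|\le2\,|\mu'|\circ g .
\]
The map $g$ is bi-Lipschitz, so by Lemma \ref{le:weight} composition with $g$ is
an isomorphism of $E'$ onto $E$. Thus the norm of $|\mu'|$ in $E'$ is comparable
to that of $|r(\mu')-\nu_0|$ in $E$. Both $r$ and $r^{-1}$ preserve the property
of a family of having supremum norms bounded away from $1$.

By Theorem \ref{th:manifold}(2), the points near a given point of $T_{E'}(X')$
have representatives $\mu'$ which are bounded in $\mathcal L_{E'}$ and have
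supremum norms bounded away from $1$. Then $\Phi(r(\mu'))-\varphi_0$ is bounded in
$A_E$. In the first case this follows from \eqref{eq:schwarzian}, since
$\nu_0\in M_E$. In the second it follows from \eqref{eq:relative},
\eqref{eq:kernel} and Lemma \ref{le:schur}. So $R$ maps $T_{E'}(X')$ into $Y$ and
is locally bounded.

Conversely, the points $\varphi$ near a given point of $Y$ have representatives of
norm at most some $k<1$. Theorem \ref{th:extension} provides representatives
$\nu$, with supremum norms bounded away from $1$, such that
$|\nu-\nu_0|\le C(k)\B\n{\varphi-\varphi_0}$. Then $r^{-1}(\nu)$ is bounded in
$\mathcal L_{E'}$. By \eqref{eq:schwarzian} on $X'$, $R^{-1}$ maps $Y$ into
$T_{E'}(X')$ and is locally bounded. Lemma \ref{le:holo} shows that both maps are
holomorphic.
\end{proof}

\subsection{Exponents below one}\label{se:small}

The next proof modifies a map on the discs of a Vitali covering, a device
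familiar from convex integration.

\begin{theorem}\label{th:small}
Every point of $T^1(X)$ is represented by a Beltrami differential which vanishes
outside a set of finite hyperbolic area in $X$. Consequently $T^p(X)=T^1(X)$ for
$0<p\le1$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:manifold}, the point is represented by a quasiconformal
diffeomorphism $f:X\to X'$ whose dilatation $\nu$ is integrable. Let
$O=\{0<|\nu|<1/100\}$, an open subset of $X$. Let $x\in O$ and $t=|\nu(x)|$. Use
the coordinate $z$ given by a universal covering $\D\to X$ taking $0$ to $x$. In a
suitable coordinate at $f(x)$,
\[
 f(z)=z+e(z),\qquad e(z)=a\bar z+O(|z|^2),\qquad|a|=t .
\]
For all small $\rho$, the disc $D=\{|z|\le\rho\}$ is embedded in $O$, and on it
$|e|\le2t\rho$, $\|De\|\le2t$ and $|\nu|\ge t/2$. Let $0\le\eta\le1$ be a radial
Lipschitz function which is $0$ for $|z|\le(1-10t)\rho$ and $1$ on $\partial D$,
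with Euclidean gradient at most $1/(10t\rho)$. Then
$\|D(\eta e)\|\le2t+1/5<1/4$. So $z+\eta e$ is injective on $D$, with dilatation
of modulus at most $1/3$. It agrees with $f$ on $\partial D$, and hence maps $D$
onto $f(D)$. It is conformal outside an annulus of Euclidean area at most
$20t\pi\rho^2$. For small $\rho$, the hyperbolic area of this annulus is at most
$80\int_D|\nu|\,dm$. Replacing $f$ by $z+\eta e$ on $D$ does not change its
Teichm\"uller class.

By Vitali's covering theorem, countably many disjoint discs of this kind cover
almost all of $O$. Let $\nu_n$ be the dilatation after the replacement has been
made in the first $n$ discs. Then
$\|\nu_n\|_\infty\le\max(\|\nu\|_\infty,1/3)$, and $\nu_n$ converges almost
everywhere to some $\nu_\infty\in M(X)$. Thus $f_{\nu_n}\to f_{\nu_\infty}$, and
$\Phi(\nu_\infty)=\Phi(\nu)$. Up to a null set, $\nu_\infty$ vanishes outside the
annuli and the set $\{|\nu|\ge1/100\}$. Their total area is at most
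$180\int_X|\nu|\,dm$.

This proves the first claim, and shows that $T^1(X)\subset T^p(X)$ for every
$p>0$. For $p\le1$ the reverse inclusion follows from $|\mu|\le|\mu|^p$.
\end{proof}

\section{Hilbert manifold structures}\label{se:hilbert}

In Section \ref{se:weighted} we obtain a Hilbert manifold for every surface. In
Section \ref{se:sharp} we determine when it is the whole Weil-Petersson
Teichm\"uller space, and show that in all other cases the latter is not a Hilbert
manifold.

\subsection{The weighted Teichm\"uller space is a Hilbert manifold}
\label{se:weighted}

\begin{theorem}\label{th:hilbert}
For every hyperbolic Riemann surface $X$, the space $T^2_\omega(X)$ is a
contractible open subset of a separable complex Hilbert space. The inclusions
$T^2_\omega(X)\to T^2(X)\to T(X)$ are holomorphic, and a change of base point
within $T^2_\omega(X)$ is a biholomorphism.
\end{theorem}
\begin{proof}
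If $w$ and $\gamma w$ both lie in $B(z,1/2)$, then $d(w,\gamma w)\le1$. So the
orbit of any point $w$ meets $B(z,1/2)$ in at most $\omega(w)$ points. By the
sub-mean value inequality, a $\Gamma$-invariant holomorphic quadratic differential
$\varphi$ therefore satisfies
\begin{equation}\label{eq:embedding}
 \n\varphi(z)^2\le C\int_{B(z,1/2)}\n\varphi^2\,dm\le C\int_X\n\varphi^2\,\omega\,dm .
\end{equation}
Hence, for $E=L^2_\omega(X)$, the norm of $A_E$ is equivalent to the Hilbert norm
$\|\n\varphi\|_E$. The space is separable, being a subspace of the $L^2$ space of
a $\sigma$-finite Borel measure on a surface. The remaining claims follow from
Theorems \ref{th:manifold} and \ref{th:base} and the inequality $\omega\ge1$.
\end{proof}

\subsection{Lehner's condition is necessary and sufficient}\label{se:sharp}

The two lemmas below are in the spirit of the theorem of Niebur and Sheingorn
\cite{NS}; we give direct proofs of the forms that we need. The facts about cusps
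and collars can be found in \cite{Hubbard}.

\begin{lemma}\label{le:lehner}
If $X$ satisfies Lehner's condition, then $A_{L^2(X)}=A_{L^2_\omega(X)}$, with
equivalent norms.
\end{lemma}
\begin{proof}
Each maximal parabolic subgroup of $\Gamma$ can be conjugated to the group
generated by $x+iy\mapsto x+1+iy$ on the upper half-plane. The corresponding cusp
regions $\{y>1\}/\mathbb Z$ are embedded in $X$ and pairwise disjoint. A point
outside all of them is moved a definite distance by every parabolic element, and
also, by hypothesis, by every hyperbolic element. Comparing areas, $\omega$ is
bounded there by a constant $C_X$. By Lemma \ref{le:weight}, $\omega\le CC_Xy$ in
each cusp region.

Let $\n\varphi\in L^2(X)$. In a cusp region
$\n\varphi=4y^2|\sum a_ne^{2\pi in(x+iy)}|$, and the integral of $\n\varphi^2$
over the region is
\[
 16\sum_n|a_n|^2\int_1^\infty y^2e^{-4\pi ny}\,dy .
\]
Thus $a_n=0$ for $n\le0$. For $n\ge1$ we have
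$\int_1^\infty y^3e^{-4\pi ny}dy\le C\int_1^\infty y^2e^{-4\pi ny}dy$, uniformly
in $n$. Summing over $n$ and over the cusps,
$\int_X\n\varphi^2\omega\,dm\le CC_X\int_X\n\varphi^2dm$. The reverse inequality
holds because $\omega\ge1$.
\end{proof}

\begin{lemma}\label{le:linfty}
If $X$ does not satisfy Lehner's condition, there is a linear map $P$ from
$\ell^\infty$ to the Beltrami differentials on $X$ with the following properties.
It is bounded into $\mathcal L_{L^p(X)}$ for every $1\le p<\infty$, and for some
$c>0$,
\[
 \|D\Phi(0)Pt\|_\infty\ge c\,\|t\|_\infty\qquad(t\in\ell^\infty).
\]
\end{lemma}
\begin{proof}
Let $W>1$ be a large constant. By the collar lemma there are simple closed
geodesics $c_j$, with lengths $\ell_j$ satisfying $\sum\ell_j<\infty$, whose
$W$-neighbourhoods are pairwise disjoint embedded annuli. For each $j$, uniformize
$X$ by the upper half-plane so that the imaginary axis covers $c_j$. The points
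within distance $1$ of this axis form a sector $\Sigma$ of a fixed angle
$\alpha$. Let $\mu_j$ be the Beltrami differential on $X$, supported on the
$1$-neighbourhood of $c_j$, whose lift equals $w/\bar w$ on $\Sigma$. Its support
has area $2\ell_j\sinh1$. So $Pt=\sum t_j\mu_j$ has the stated boundedness.

In the half-plane picture \cite{Nag},
\[
 (D\Phi(0)\mu)(\zeta)=-\frac6\pi\int_{\operatorname{Im}w>0}
 \frac{\mu(w)}{(w-\zeta)^4}\,dA(w),\qquad \n\varphi(i)=4|\varphi(-i)| .
\]
Fix $j$, use the corresponding uniformization, and take $\mu=Pt$ and $\zeta=-i$.
For $0<\theta<\pi$, rotating the ray of integration gives
\[
 \int_0^\infty\frac{e^{2i\theta}\rho\,d\rho}{(\rho e^{i\theta}+i)^4}
 =\int_0^\infty\frac{s\,ds}{(s+i)^4}=-\frac16 .
\]
So the sector $\Sigma$ contributes $t_j\alpha/\pi$ to $(D\Phi(0)Pt)(-i)$. The rest
of the support of the lift of $Pt$ is at distance at least $W$ from $i$. Since
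$|w+i|^{-4}$ is integrable over the half-plane, the rest contributes at most
$\epsilon(W)\|t\|_\infty$, where $\epsilon(W)\to0$ as $W\to\infty$. Choose $W$ so
that $\epsilon(W)\le\alpha/2\pi$. Taking the supremum over $j$ gives the claim
with $c=2\alpha/\pi$.
\end{proof}

\begin{theorem}\label{th:sharp}
For a hyperbolic Riemann surface $X$, the following are equivalent.
\begin{enumerate}
\item $X$ satisfies Lehner's condition.
\item $T^2(X)=T^2_\omega(X)$.
\item With the complex structure of Theorem \ref{th:manifold}, $T^2(X)$ is a
Hilbert manifold.
\item The set $T^2(X)$ has some complex Hilbert manifold structure for which the
projection $M_{L^2(X)}\to T^2(X)$ and the inclusion $T^2(X)\to T(X)$ are
holomorphic.
\item $T^2(X)$ is separable in the Teichm\"uller topology.
\end{enumerate}
When these hold, the complex structures of $T^2(X)$ and $T^2_\omega(X)$ agree.
\end{theorem}
\begin{proof}
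Assume (1). By Lemma \ref{le:lehner} and Theorem \ref{th:manifold}(1), $T^2(X)$
and $T^2_\omega(X)$ are the same open subset of the same space, with equivalent
norms. This gives (2) and, by Theorem \ref{th:hilbert}, also (3). Theorem
\ref{th:manifold}(2) shows that (3) implies (4). Theorem \ref{th:hilbert} shows
that (2) implies (5).

It remains to show that (4) and (5) are false when (1) is false. Let $P$ be as in
Lemma \ref{le:linfty}. For any complex Banach manifold structure on $T^2(X)$ which
makes the projection and the inclusion holomorphic, the chain rule factors
$D\Phi(0)P$ through the tangent space at the base point. Since $D\Phi(0)P$ is
bounded below, that tangent space contains a subspace isomorphic to
$\ell^\infty$. It is therefore not isomorphic to a Hilbert space, and (4) fails.

The map $t\mapsto\Phi(Pt)$ from the unit ball of $\ell^\infty$ to $A^\infty(X)$ is
continuously differentiable, and its derivative at $0$ is bounded below. So it is
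bi-Lipschitz on a small ball. The image of that ball is a non-separable subset of
$T(X)$ contained in $T^2(X)$, and (5) fails.
\end{proof}

\begin{remark}
The manifolds constructed in \cite{RSS1} are separable. The failure of (5) shows
that without Lehner's condition $T^2(X)$ has no separable topology at all for
which the inclusion in $T(X)$ is continuous. The last two paragraphs of the proof
apply equally to $T^p(X)$ for every $1\le p<\infty$.
\end{remark}

\end{document}
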